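\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title[Completely faithful Iwasawa modules]{Completely faithful Iwasawa modules over compact $p$-adic Lie groups}
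\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact $p$-adic Lie group and $H$ a closed normal subgroup with $G/H\cong\zp$. Venjakob showed that for the non-abelian groups $\zp\rtimes\zp$ all $\La(G)$-modules which are finitely generated over $\La(H)$ are completely faithful. We prove that this holds for $(G,H)$ if and only if the centre of $G$ lies in $H$ and $G$ has no non-trivial finite normal subgroup. We also give a necessary and sufficient criterion for an arbitrary torsion module to be completely faithful, and show that faithfulness of any module is detected on the socle of $G$. The main tool is a control theorem for prime ideals of characteristic zero, valid for all uniform groups. Finally we determine the uniform groups for which $\La(G)$ is a unique factorisation domain in the sense of Chatters.
\end{abstract}

\maketitle

\section{Introduction}

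Let $\La(G)=\zp[[G]]$ be the Iwasawa algebra of a compact $p$-adic Lie group $G$, and let $q$ be the quotient functor from finitely generated $\La(G)$-modules to the category of such modules up to pseudo-isomorphism. For $p$-valued $G$, Coates, Schneider and Sujatha \cite{CSS} decompose the image $q(M)$ of a torsion module into two parts. The first has a characteristic ideal, while the second is invisible to two-sided ideals. The object $q(M)$ is called \emph{completely faithful} if only the second part occurs, that is, if every subquotient of $M$ which is not pseudo-null has zero annihilator. We use this last condition as the definition for all $G$.

Venjakob \cite[Theorem 6.3]{V} discovered that such objects are common. If $G=H\rtimes\Gamma$ is a non-abelian semidirect product of two copies of $\zp$, then $q(M)$ is completely faithful, and hence cyclic, whenever $M$ is finitely generated over $\La(H)$. For odd $p$, Lim \cite[Theorem 3.3]{Lim} extended this to groups having Venjakob's group as a quotient $G/N$, where $N\subseteq H$ has a $G$-stable filtration with quotients $\zp$. At the end of \cite[\S3]{Lim} he asks which pairs $(G,H)$ have this property. We give the complete answer.

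\begin{bthm}[Theorem \ref{main}]
Let $G$ be a compact $p$-adic Lie group and $H$ a closed normal subgroup with $G/H\cong\zp$. The following are equivalent.
\begin{enumerate}
\item $q(M)$ is completely faithful for every $\La(G)$-module $M$ which is finitely generated over $\La(H)$.
\item The centre of $G$ is contained in $H$, and $G$ has no non-trivial finite normal subgroup.
\end{enumerate}
If these conditions hold, all the objects in {\rm(1)} are cyclic.
\end{bthm}

Neither $H$ nor the finiteness over $\La(H)$ is needed for a criterion. In the next two theorems $G$ is any compact $p$-adic Lie group without non-trivial finite normal subgroups, and $U$ is a uniform open normal subgroup with centre $Z$.

\begin{bthm}[Theorem \ref{criterion}]
Let $M$ be a finitely generated torsion $\La(G)$-module without non-zero pseudo-null submodules. Then $q(M)$ is completely faithful if and only if $M$ is torsion-free over $\La(Z)$ and $M^N=0$ for every closed normal subgroup $N\cong\zp$ of $U$.
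\end{bthm}

Ardakov \cite{A1} proved this for $p\geq5$ and $G=H\times\zp$, with $H$ torsion-free and $\mathrm{Lie}(H)$ split semisimple, using his work with Wei and Zhang \cite{AWZ}. Csige \cite{Cs} allowed further central factors. Our proof rests on an explicit list of the reflexive prime ideals of $\La(U)$ (Theorem \ref{cprimes}).

We can also treat faithfulness itself, without discarding pseudo-null modules. Let $S\subseteq U$ be the subgroup belonging to the sum of the minimal ideals of the Lie algebra. It is locally the product of an abelian and a semisimple group.

\begin{bthm}[Theorem \ref{socle}]
Every non-zero ideal of $\La(G)$ has non-zero intersection with $\La(S)$. Hence a $\La(G)$-module is faithful if and only if it is faithful over $\La(S)$.
\end{bthm}

All these results follow from one statement about prime ideals.

\begin{bthm}[Theorem \ref{control}]
Let $G$ be uniform with centre $Z$, and let $P$ be a prime ideal of $\La(G)$ with $p\notin P$. Suppose that no non-trivial closed normal subgroup $N$ has $\La(N)/(P\cap\La(N))$ finitely generated over $\zp$. Then $P$ is generated by $P\cap\La(Z)$.
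\end{bthm}

The model for such theorems is Roseblade's work on polycyclic groups \cite{Ro}, which Ardakov \cite{A2} carried over to nilpotent Iwasawa algebras in characteristic $p$. In characteristic zero, earlier results concern special classes of groups. We refer to Ardakov and Wadsley \cite{AW} and Mann \cite{M1,M2} for semisimple groups, where types $A$ and $D$ were settled, and to Jones \cite{J} and Jones and Woods \cite{JW} for nilpotent groups.

The proof goes as follows. Let $W$ be the smallest subgroup whose Iwasawa algebra contains generators of $P$. Its elements act by inner automorphisms on the quotient rings attached to all open normal subgroups. In section \ref{commutators} we turn this into an estimate which shows that the commutators of $G$ with $W$ have bounded logarithms modulo $P$. In section \ref{logs} we prove a Liouville-type statement for these logarithms. This forces $W$ to be abelian, and an argument with $p$-adic measures then shows that it is central (section \ref{controlsec}). The controller subgroup, the reduction to primes which do not split, and the study of the growth of $g^{p^r}-1$ are ideas of Ardakov \cite{A2,A3}. The use of inner automorphisms of quotient rings is standard for crossed products \cite{Pa}, and the interpolation in section \ref{logs} is Skolem's method, compare \cite{Po}.

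Venjakob also proved that $\fp[[\zp\rtimes\zp]]$ is a unique factorisation domain (UFD) in the sense of Chatters \cite{Ch}, and hoped for the same with coefficients in $\zp$. Our last result gives the exact range of this property.

\begin{bthm}[Theorem \ref{ufd}]
For uniform $G$, the ring $\La(G)$ is a UFD in the sense of Chatters if and only if every minimal ideal of $\mathrm{Lie}(G)$ has dimension one.
\end{bthm}

\textsc{Convention.} The prime $p$ is arbitrary. Ideals are two-sided and modules are left modules unless stated otherwise. A minimal ideal is a minimal non-zero one. We write ${}^gx=gxg^{-1}$, and denote elements of $\La(G)$ and their images in quotient rings by the same letter.

\section{Uniform groups and prime ideals}

Until the end of section \ref{controlsec}, $G$ is a uniform pro-$p$ group with Lie lattice $L$, Lie algebra $\g=\qp\otimes L$ and centre $Z$. We recall some facts from \cite[Ch.~4, 7, 9]{DDMS}.

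The subgroup $G_r=\exp(p^rL)$ consists of the $p^r$th powers. We have $[G_r,G_s]\subseteq G_{r+s}$, and $\log$ induces an isomorphism $G_r/G_{2r}\cong p^rL/p^{2r}L$. An element with finitely many conjugates is central. For an ideal $\fa$ of $\g$ put $G(\fa)=\exp(\fa\cap L)$. This is a closed normal subgroup $A$ such that $A$ and $G/A$ are uniform. Moreover $\La(G)=\prod_\alpha\La(A)b^\alpha$, where the $b^\alpha$ are the ordered monomials in the elements $g_i-1$, and the $g_i$ lift a minimal generating set of $G/A$. In particular
\begin{equation}\label{flat}
I\La(G)\cap\La(A)=I\quad\text{for every right ideal $I$ of $\La(A)$.}
\end{equation}

The ring $\gr\,\fp[[G]]$ is a commutative polynomial ring. The ring $\La(G)$ is a noetherian local domain, and we write $\m$ for its maximal ideal and for the image of this ideal in any quotient ring. The $\m$-adic filtration is complete with noetherian graded ring. So all one-sided ideals are closed and the Artin--Rees lemma holds \cite[Ch.~II, \S2]{LvO}: for a homomorphism $\phi:M\to M'$ of finitely generated modules there is a $\kappa$ with
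\begin{equation}\label{AR}
\phi^{-1}(\m^{k+\kappa}M')\subseteq\ker\phi+\m^kM\quad\text{for all }k.
\end{equation}
The same holds for right modules.

\begin{lem}\label{estimates}
Let $R$ be a quotient ring of $\La(G)$ and let $c,d\in R$ be regular.
\begin{enumerate}
\item There is a $\kappa$ such that $cxd\in\m^{k+\kappa}$ implies $x\in\m^k$.
\item If $R$ has no $p$-torsion, there are $n\geq1$ and $\kappa$ such that $cxd\in p^nR+\m^{k+\kappa}$ implies $x\in pR+\m^k$.
\item If $y\in R$ is not nilpotent, there is a $\kappa$ such that $y^k\notin\m^{\kappa k}$ for all $k\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) apply \eqref{AR} to left multiplication by $c$ and to right multiplication by $d$.

For (2) let $p^t$ kill the $p$-power torsion of $R/cR$ and $R/Rd$. If $cx=p^{s+t}y$, then $p^ty\in cR$, so $x\in p^sR$. The same holds for $d$. Now put $n=2t+1$, and apply \eqref{AR} first to $c$ on $R/p^{2t+1}R$ and then to $d$ on $R/p^{t+1}R$.

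For (3), the right annihilators of the powers of $y$ stabilise, so $y$ acts injectively on the non-zero right ideal $y^{k_0}R$ for some $k_0$. By \eqref{AR} the $\m$-adic order of $y^{k+1}$ exceeds that of $y^k$ by at most a constant when $k\geq k_0$.
\end{proof}

Given an ideal $P$ of $\La(G)$ and a closed subgroup $B$, we put
\[R=\La(G)/P,\qquad P_B=P\cap\La(B),\qquad R_B=\La(B)/P_B\subseteq R.\]
The subgroup $B$ \emph{controls} $P$ if $P=P_B\La(G)$. By \cite[Theorem A]{A3} (see also \cite[\S2]{JW}) there is a closed normal subgroup $P^\chi$, the \emph{controller}, such that a closed subgroup controls $P$ if and only if it contains $P^\chi$. If $W=G(\w)$ contains $P^\chi$, then \eqref{flat} shows that $(P_W)^\chi=P^\chi$.

We call a prime ideal $P$ \emph{unsplit} if $P_U$ is prime for every open subgroup $U$. This is a variant of the non-splitting primes of \cite{A2}.

\begin{lem}\label{unsplit}
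\begin{enumerate}
\item If $P$ is unsplit and $B$ is a closed subgroup with open normaliser, then $P_B$ is prime. In particular $P_{G(\fa)}$ is unsplit for every ideal $\fa$ of $\g$.
\item For every prime ideal $P$ with $p\notin P$ there are $m\geq0$ and an unsplit prime ideal $P'$ of $\La(G_m)$ with $p\notin P'$ and $P_{G_m}=\bigcap_{g\in G}{}^gP'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The normaliser of $B$ permutes the finitely many minimal primes $I_j$ over $P_B$. The kernel $U$ of this action is open and contains $B$. The $I_j\La(U)$ are ideals of $\La(U)$, and some product of them lies in the prime ideal $P_U$. Hence $I_j=P_B$ for some $j$. The second assertion follows because open subgroups of $G(\fa)$ have open normaliser in $G$.

(2) Write the Goldie quotient ring of $R$ as $\mathrm{End}_D(V)$, where $V$ is a finite-dimensional right vector space over a skewfield $D$. Among the non-zero $D$-subspaces which are stable under some $\La(G_m)$ choose one, $V'$, of least dimension, and let $P'\subseteq\La(G_m)$ be its annihilator. For every open $U\subseteq G_m$ the $\La(U)$-$D$-bimodule $V'$ is simple, so $P'\cap\La(U)$ is prime. The subspace $\sum_g gV'$ is stable under $R$. Being finite-dimensional, it is also stable under the inverses of regular elements, so it equals $V$. This gives the formula. Finally, $p$ acts invertibly on $V$.
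\end{proof}

We shall twice use that a noetherian local domain which is not a field is dominated by a discrete valuation ring with the same fraction field \cite[7.1.7]{EGA}.

\begin{lem}\label{domain}
If $\p$ is a prime ideal of $\La(Z)$, then $\La(G)/\p\La(G)$ is a domain.
\end{lem}

\begin{proof}
Put $C=\La(Z)/\p$, so that the ring in question is $T=\prod_\alpha Cb^\alpha$. If $C=\fp$, then $T=\fp[[G/Z]]$ is a domain. Otherwise filter $C$ by the ideals $C_i=\{x:v(x)\geq i\}$, where $v$ is a dominating discrete valuation. Then $\gr\,C$ is a domain, and the separated filtration $C_iT$ has graded ring $\gr\,C\otimes_{\fp}\fp[[G/Z]]$. Filtering this again by the powers of the augmentation ideal, we obtain a polynomial ring over $\gr\,C$. So $T$ is a domain.
\end{proof}

\section{A commutator estimate}\label{commutators}

In this section $P$ is an unsplit prime ideal of $\La(G)$ with $p\notin P$. We write $Q(R)$ for the Goldie quotient ring of $R$.

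\begin{lem}\label{inner}
Let $U$ be an open normal subgroup. Then regular elements of $R_U$ are regular in $R$, and each $g\in P^\chi$ acts on $Q(R_U)\subseteq Q(R)$ by an inner automorphism.
\end{lem}

\begin{proof}
Put $Q=Q(R_U)$, a simple artinian ring. The regular elements of $R_U$ form an Ore set in the crossed product $\La(G)/P_U\La(G)=\bigoplus_{t\in G/U}R_Ut$, with localisation $\bigoplus_tQt$. The image of $P$ is a prime ideal which misses this Ore set. So it is the contraction of an ideal $I$ of $\bigoplus_t Qt$ \cite[2.1.16]{MR}, and the first assertion follows.

Let $G'\supseteq U$ be the subgroup of those elements which act on $Q$ by inner automorphisms. Each $Qt$ is a simple $Q$-bimodule, and $Qt\cong Qt'$ if and only if $tG'=t'G'$. The sub-bimodule $I$ is the sum of its isotypic components. Hence, if an element of $P$ is decomposed according to the cosets of $G'$, each component lies in $P$. Thus $G'$ controls $P$, and $P^\chi\subseteq G'$.
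\end{proof}

\begin{prop}\label{key}
Let $U$ be an open normal subgroup and $g\in P^\chi$. There are regular elements $c,d\in R$ with the following property. Let $A\subseteq U$ be a closed normal subgroup of $G$, and let $\fo$ be an ideal of $R$ modulo which the elements of $A$ commute. Let $J$ be the ideal of $R$ generated by all ${}^ua-a$ with $u\in U$ and $a\in A$. Then
\[c\,({}^ga-a)^{2k}\,d\in J^k+\fo\quad\text{for all }a\in A,\ k\geq1.\]
\end{prop}

\begin{proof}
By Lemma \ref{inner} we can write $g=c^{-1}c'\zeta$, where $c,c'\in R_U$ are regular and $\zeta\in Q(R)$ centralises $R_U$. Write $\zeta=ed_0^{-1}$ with $e,d_0\in R$, and put $d=gd_0$. If $F$ is any composite of sums of left and right multiplications by elements of $R_U$, then $F(cg)=F(c')\zeta$. Therefore
\begin{equation}\label{transfer}
F(cg)\,d_0=F(c')\,e.
\end{equation}

Fix $a\in A$, and for $b\in A$ define $\delta_b(x)=ax-xb$. These operators preserve $R_U$ and all ideals of $R$, and they commute on $R/\fo$. For $u\in U$, induction gives $\delta_a^k(u)\equiv(a-{}^ua)^ku$ modulo $\fo$. Since ideals are closed,
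\begin{equation}\label{small}
\delta_a^k(R_U)\subseteq J^k+\fo.
\end{equation}
Put $a'={}^ga$ and $a''=g^{-1}ag$. For $x\in R$ we have $\delta_a(xg)=\delta_{a'}(x)g$ and $\delta_{a''}(xg)=\delta_a(x)g$. Taking $F=\delta_{a''}^i\delta_a^j$ in \eqref{transfer} we get
\[\delta_a^i\delta_{a'}^j(c)\,d=\delta_{a''}^i\delta_a^j(c')\,e.\]
By \eqref{small} the left side lies in $J^k+\fo$ if $i\geq k$, and the right side does if $j\geq k$. It remains to expand $(\delta_a-\delta_{a'})^{2k}(c)=c(a'-a)^{2k}$ by the binomial theorem modulo $\fo$.
\end{proof}

\begin{cor}\label{abelian}
If $G\to R^\times$ is injective, then $P^\chi$ centralises every closed abelian normal subgroup $A$ of $G$.
\end{cor}

\begin{proof}
Let $g\in P^\chi$ and $a\in A$. Apply the proposition with $U=AG_m$ and $\fo=0$. As $A$ is abelian, $[U,A]\subseteq G_m$, so $J\subseteq\m^m$. By Lemma \ref{estimates}(1) we have $({}^ga-a)^{2k}\in\m^{km-\kappa}$ for all large $k$, with $\kappa$ independent of $k$. Since $m$ is arbitrary, ${}^ga-a$ is nilpotent by Lemma \ref{estimates}(3). But $R_A$ is a domain by Lemma \ref{unsplit}(1).
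\end{proof}

From now on $\n$ denotes the Lie algebra of the kernel of $G\to(R/pR)^\times$. It is an ideal of $\g$.

\begin{cor}\label{bounded}
If $\w$ is the Lie algebra of $P^\chi$, then $[\g,\w]\subseteq\n$.
\end{cor}

\begin{proof}
Let $g\in P^\chi$ and $X\in L$. Put $Y=\mathrm{Ad}(g)X-X$ and $y=\exp Y$. It suffices to show that $y-1$ is nilpotent in $R/pR$, because then $y$ has finite order there and $Y\in\n$.

Fix $m$. Take $c,d$ from Proposition \ref{key} for $U=G_m$, and then $n,\kappa$ from Lemma \ref{estimates}(2). For large $r$ we use $A=G_r$, the element $a=\exp(p^rX)$, and the ideal $\fo$ generated by $G_{2r}-1$. Since $[G_m,G_r]\subseteq G_{r+m}$, we have $J\subseteq pR+\m^{p^{r+m}}$, and so
\[J^{2n}\subseteq p^nR+\m^{np^{r+m}}.\]
The binomial coefficient $\binom{p^{2r}}{i}$ is divisible by $p^n$ for $0<i<p^{2r-n+1}$. Hence $\fo$ lies in $p^nR+\m^{p^{2r-n+1}}$, which is contained in $p^nR+\m^{np^{r+m}}$ for large $r$. The proposition with $k=2n$ now gives
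\[({}^ga-a)^{4n}\in pR+\m^{np^{r+m}-\kappa}.\]
In the abelian group $G_r/G_{2r}$ we have ${}^ga=y^{p^r}a$. It follows that in $R/pR$
\[(y-1)^{4np^r}\in\m^{np^{r+m}-\kappa}\quad\text{for all large }r.\]
If $y-1$ were not nilpotent in $R/pR$, Lemma \ref{estimates}(3) would give a constant $\kappa_0$, independent of $m$, with $4np^r\kappa_0>np^{r+m}-\kappa$ for all large $r$. Then $p^m\leq4\kappa_0$ for every $m$, which is absurd.
\end{proof}

\section{Bounded logarithms}\label{logs}

In this section $P$ is an unsplit prime ideal with $p\notin P$, and $G\to R^\times$ is injective. We regard $R[1/p]$ as a Banach algebra with unit ball $R$. For large $k$ the group $\exp(\n\cap p^kL)$ maps into $1+p^2R$. This map is continuous for the norm, because $p^j$th powers land in $1+p^{j+2}R$. So we can define
\[\ell:\n\to R[1/p],\qquad\ell(Y)=p^{-k}\log\bigl(\exp(p^kY)\bigr)\quad(k\gg0),\]
where the logarithm is computed in $R[1/p]$. The limit formulas which express sum and bracket through the group law hold on both sides. Hence $\ell$ is an injective homomorphism of Lie algebras. It commutes with the automorphisms of $G$ which preserve $P$.

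\begin{lem}\label{finite}
Let $B$ be a closed subgroup with Lie algebra $\mathfrak b$, and assume $\mathfrak b+\n=\g$. Then $R$ is a finitely generated $R_B$-module, and there is a $t$ with $p^{k+t}R\cap R_B\subseteq p^kR_B$ for all $k$.
\end{lem}

\begin{proof}
If $K$ is the kernel of $G\to(R/pR)^\times$, then $BK$ is open in $G$. So $R$ modulo the right ideal generated by $p$ and $B-1$ is finite, and the topological Nakayama lemma applies. Choose $t$ such that $p^t$ kills the $p$-power torsion of the noetherian module $R/R_B$.
\end{proof}

The idea of the next proof is that a unipotent flow can be continued to arbitrarily large times after shrinking the group, while $\ell(Y)$ stays bounded.

\begin{prop}\label{liouville}
Let $X$ be a nilpotent derivation of $\g$ with $X\g\subseteq\n$, such that $e^X$ defines an automorphism $\gamma$ of $G$ which preserves $P$. Let $Y\in\n$ satisfy $X^2Y=0$ and $[Y,XY]=0$, and assume that $XY$ lies in an abelian ideal $\fa$ of $\g$. Then $XY=0$.
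\end{prop}

\begin{proof}
Fix $j\geq0$ and put $X'=p^{-j-2}X$. Since $X$ is nilpotent, $\sum_iX'^iL$ is an $X'$-stable lattice. Multiplying it by a large power of $p$, we obtain an $X'$-stable lattice $L'\subseteq L$ such that $[L',L']\subseteq p^2L'$ and $N=\exp(\n\cap L')$ maps into $1+p^2R$. Put $U=\exp L'$ and $\eta=e^{p^2X'}$. Then $(\eta-1)L'\subseteq p^2(\n\cap L')$. So $\eta$ defines an automorphism of $U$ which is trivial on $U/N$ and on $N/N^{p^2}$, and $\eta^{p^j}=\gamma$ on $U$.

\emph{Claim:} $\eta$ preserves $P_U$.

Let $I$ be the ideal of $\La(U)$ generated by $p^2$ and $N-1$. Its image lies in $p^2R$. We have $(\eta-1)\La(U)\subseteq I$. For $x\in N$ we have $x^{p^2}-1\in I^2$, and therefore $\eta(x)-x\in I^2$. The rule
\[(\eta-1)(ab)=(\eta a-a)\eta b+a(\eta b-b)\]
now gives $(\eta-1)I^i\subseteq I^{i+1}$ for all $i$. Thus for $b\in P_U$ the image $r_i$ of $(\eta-1)^ib$ in $R$ lies in $p^{2i}R$. As $p^{2i}/i!\to0$, the sum
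\[F(t)=\sum_{i\geq0}\binom ti r_i\]
is a power series in $t$ over $R[1/p]$ which converges on $\zp$. For $t\in\mathbb N$ its value is the image of $\eta^tb$. So $F$ vanishes on $p^j\mathbb N$. These zeros accumulate at $0$, whence $F=0$. Taking $t=1$ we find $\eta P_U\subseteq P_U$, and equality holds because $\La(U)$ is noetherian. This proves the claim.

Hence $\eta$ acts on $R_U$. By Lemma \ref{finite} the norm with unit ball $R_U$ is equivalent to the norm induced from $R[1/p]$. So $\ell(\n)\subseteq R_U[1/p]$, and $\eta$ preserves the spectral radius $\rho(x)=\lim\|x^k\|^{1/k}$. Now
\[\eta\ell(Y)=\ell(\eta Y)=\ell(Y)+p^{-j}\ell(XY).\]
These elements commute, and $\rho$ is ultrametric on commuting elements. Therefore $\rho(p^{-j}\ell(XY))\leq\rho(\ell(Y))$. Letting $j\to\infty$ we obtain $\rho(\ell(XY))=0$. Since $p\in\m$, Lemma \ref{estimates}(3) shows that $\ell(XY)$ is nilpotent. So, for large $k$, the element $\exp(p^kXY)-1$ is nilpotent in the domain $R_{G(\fa)}$, and is therefore zero. Injectivity of $G\to R^\times$ gives $XY=0$.
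\end{proof}

\section{The control theorem}\label{controlsec}

\begin{thm}\label{control}
Let $G$ be uniform and let $P$ be a prime ideal of $\La(G)$ with $p\notin P$. Assume that
\begin{equation}\label{star}
\text{$R_N$ is not finitely generated over $\zp$ for any closed normal $N\neq1$.}
\end{equation}
Then $P=P_Z\La(G)$.
\end{thm}

Condition \eqref{star} implies that $G\to R^\times$ is injective. It cannot be replaced by injectivity. For a uniform open subgroup of $SL_2(\zp)$, the annihilator of the standard representation is a counterexample.

In the next two lemmas $P$ satisfies the hypotheses of the theorem and is unsplit. Let $\w$ be the Lie algebra of $P^\chi$ and put $W=G(\w)$. Then $P_W$ is unsplit, and its controller $P^\chi$ is open in $W$. By \eqref{flat} we have $pR\cap R_W=pR_W$. So the ideal which plays the role of $\n$ for $(W,P_W)$ is $\n\cap\w$. It contains $[\g,\w]$ by Corollary \ref{bounded}.

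\begin{lem}\label{Wabelian}
The group $W$ is abelian.
\end{lem}

\begin{proof}
By Corollary \ref{abelian} for $(W,P_W)$, every abelian ideal of $\w$ is central in $\w$. Let $\fu$ be the largest nilpotent ideal of $\w$, and let $\z(\fu)$ be its centre.

Suppose that $[\w,\fu]\not\subseteq\z(\fu)$. Since $\fu$ acts nilpotently on $[\w,\fu]$, there is $Y\in[\w,\fu]$ with $0\neq[\fu,Y]\subseteq\z(\fu)$. Choose $X\in\fu\cap L$ with $[X,Y]\neq0$. The derivation $\mathrm{ad}\,X$ of $\w$ is nilpotent, and both its image and $Y$ lie in $\n\cap\w$. Moreover $[X,Y]$ lies in the abelian ideal $\z(\fu)$, and so commutes with $X$ and $Y$. This contradicts Proposition \ref{liouville} for $(W,P_W)$.

So $[\w,\fu]\subseteq\z(\fu)$. For every $Y\in\fu$ the space $\qp Y+\z(\fu)$ is then an abelian ideal of $\w$. Hence $\fu$ is the centre of $\w$. The radical $\mathfrak r$ of $\w$ satisfies $[\w,\mathfrak r]\subseteq\fu$, so it is nilpotent and equals $\fu$. Thus $\w=\fs\oplus\fu$, where $\fs=[\w,\w]\subseteq\n$ is semisimple and is an ideal of $\g$.

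Let $C$ be the centre of $W$. By Lemma \ref{finite} the prime ring $R_W$ is finite over the central domain $R_C$. So it embeds in a finite-dimensional algebra over the fraction field $E$ of $R_C$. Thus $\ell$ gives a finite-dimensional representation of $\fs$ over $E$. Over $\overline E$ this is a sum of highest weight modules, and these are defined over a finite extension of $\qp$. It follows that $\ell(\fs)$ generates a finite-dimensional $\qp$-subalgebra $D$ of $R[1/p]$. For large $k$ the normal subgroup $N=\exp(\fs\cap p^kL)$ maps into $D\cap R$. This is a finitely generated $\zp$-module, hence compact, and so it contains $R_N$. By \eqref{star} we get $\fs=0$.
\end{proof}

\begin{lem}\label{Wcentral}
The controller $P^\chi$ is central in $G$.
\end{lem}

\begin{proof}
The ring $R_W$ is now a commutative local domain of characteristic zero. We first note that
\begin{equation}\label{transc}
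\text{no element $a\neq1$ of $W$ is algebraic over $\qp$ in $R_W$.}
\end{equation}
Indeed, the $G$-conjugates of such an $a$ would be roots of a single polynomial, hence finite in number. So $a$ would generate a closed central subgroup $N$ with $P_N\neq0$. By the Weierstrass preparation theorem $R_N$ would be finite over $\zp$, contrary to \eqref{star}.

Fix $\gamma\in G$, and let $X$ be the restriction of $\mathrm{ad}(\log\gamma)$ to $\w$. We let $\gamma$ act by conjugation. Write $\w=\w_0\oplus\w_1$, with $X$ nilpotent on $\w_0$ and bijective on $\w_1$, and put $W_0=\exp(\w_0\cap L)$. As $\w_1=X\w_1\subseteq\n$, Lemma \ref{finite} shows that $R_W$ is finite over $R_{W_0}$. It also shows that $\n\cap\w_0$ plays the role of $\n$ for $(W_0,P_{W_0})$.

\emph{Step 1: $X^2\w_0=0$.} Otherwise there is $Y\in X\w_0\subseteq\n$ with $XY\neq0$ and $X^2Y=0$. This contradicts Proposition \ref{liouville} for $(W_0,P_{W_0})$.

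Let $B\subseteq W_0$ be the group of fixed points of $\gamma$ in $W$. We can write $W_0=B\times y_1^{\zp}\times\dots\times y_k^{\zp}$, and by Step 1 we have $\gamma(y_i)=z_iy_i$ with $z_i\in B$. For $t\in\zp^k$ put $y^t=\prod y_i^{t_i}$ and $z^t=\prod z_i^{t_i}$. The map $t\mapsto z^t$ is injective, since $y^t\notin B$ for $t\neq0$.

\emph{Step 2: $B$ controls $P_{W_0}$.} Embed $R_W$ in a complete discrete valuation ring $\mathcal O$ which dominates it, and let $E$ be the fraction field of $\mathcal O$. The normal domain
\[\mathcal M=\mathcal O[[T_1,\dots,T_k]][1/p]\]
is the space of bounded $E$-valued measures on $\zp^k$. Let $\gamma$ act $\mathcal O$-linearly on $\mathcal M$ by $1+T_i\mapsto z_i(1+T_i)$. On measures this is multiplication by the function $t\mapsto z^t$. The map $\La(B)\to\mathcal O$ and the assignment $y_i\mapsto1+T_i$ define a $\gamma$-equivariant ring homomorphism $\La(W_0)\to\mathcal M$, $f\mapsto\mu_f$. Its kernel is $P_B\La(W_0)$.

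The image of $f$ in $R_W\subseteq E$ is $\int y^t\,d\mu_f(t)$. For $f\in P_{W_0}$ all $\gamma^nf$ lie in $P$, and so
\[\int(z^t)^n\,y^t\,d\mu_f(t)=0\quad\text{for all }n\geq0.\]
Kaplansky's theorem \cite{K} states that a unital algebra of continuous $E$-valued functions on a compact space is dense if it separates points. It applies to the polynomials in $z^t$. As $y^t$ takes values in $\mathcal O^\times$, we conclude that $\mu_f=0$. This proves Step 2, and shows that $R_{W_0}$ embeds equivariantly in $\mathcal M$.

\emph{Step 3: $\w_1=0$.} Suppose that $\mu\in\mathcal M$ lies in a finite-dimensional $\gamma$-stable $\qp$-subspace. Then $\psi(z^t)\mu=0$ for some non-zero polynomial $\psi$ over $\qp$. By \eqref{transc} the function $\psi(z^t)$ has no zero outside $t=0$. So $\mu$ is a multiple of the Dirac measure at $0$, and is fixed by $\gamma$.

For $Y\in\w_1$ consider the characteristic polynomial of $\ell(Y)$ in the finite extension $Q(R_W)/Q(R_{W_0})$. Its coefficients are integral over $R_{W_0}[1/p]$, so they lie in $\mathcal M$. They are $\gamma$-equivariant polynomial functions of $Y$. Hence, as $Y$ varies, they span a finite-dimensional $\gamma$-stable $\qp$-space, and by the previous paragraph they are fixed by $\gamma$. Thus the elements $\ell(e^{nX}Y)$, $n\geq0$, are roots of a single polynomial. As $\ell$ is injective, $e^{nX}Y=Y$ for some $n\geq1$. Taking logarithms gives $XY=0$, so $Y=0$.

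We have shown that $W=W_0$ and that $B$ controls $P_W$. Hence $P^\chi\subseteq B$, so $\gamma$ centralises $P^\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Choose $G_m$ and $P'$ as in Lemma \ref{unsplit}(2). We check that $P'$ satisfies \eqref{star}. A non-trivial closed normal subgroup of $G_m$ contains a subgroup $N=\exp(\fa\cap p^kL)$, with $\fa\neq0$ an ideal of $\g$, and $N$ is normal in $G$. The ring $R_N$ embeds in a finite product of conjugates of $\La(N)/P'_N$. So the latter ring is not finitely generated over $\zp$, as required.

By Lemma \ref{Wcentral}, $P'$ is controlled by the centre $Z\cap G_m$ of $G_m$. Hence $P'$ is $G$-stable, and $P_{G_m}=P'\subseteq P_Z\La(G)$. By Lemma \ref{domain} the ring $T=\La(G)/P_Z\La(G)$ is a domain. It is a finite module over the noetherian image $T'$ of $\La(G_m)$, and the image of $P$ in $T$ meets $T'$ only in $0$. Any non-zero $x\in T$ satisfies a monic equation with left coefficients in $T'$. One of least degree has a non-zero constant term, which lies in $Tx\cap T'$. So the image of $P$ in $T$ is zero.
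\end{proof}

\section{Faithful modules}

We first recall some facts on pseudo-null modules from \cite{V1,CSS}. Let $G$ be a compact $p$-adic Lie group with uniform open normal subgroup $U$, and put $\E^i(M)=\mathrm{Ext}^i_{\La(G)}(M,\La(G))$. A finitely generated module $M$ is \emph{torsion} if $\E^0(M)=0$, and \emph{pseudo-null} if also $\E^1(M)=0$. Both properties can be tested over $\La(U)$. The pseudo-null modules form a Serre subcategory, and $q(M)$ has finite length if $M$ is torsion.

Suppose for the moment that $G$ is uniform, and write $\La=\La(G)$. Let $\mathcal P(G)$ be the set consisting of the following elements.
\begin{enumerate}
\item[(a)] The irreducible elements of the factorial ring $\La(Z)$, including $p$.
\item[(b)] The elements $\xi_n(h)$ for $n\geq0$. Here $\xi_n$ is the $p^n$th cyclotomic polynomial, and $h$ generates $G(\fa)$ for a non-central one-dimensional ideal $\fa$ of $\g$.
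\end{enumerate}
For $\zp\rtimes\zp$ the elements of type (b) appear in \cite[\S7]{V}.

\begin{lem}\label{normal}
For $f\in\mathcal P(G)$ we have $f\La=\La f$, and $\La/f\La$ is a domain.
\end{lem}

\begin{proof}
Type (a) is covered by Lemma \ref{domain}. For type (b) put $A=G(\fa)$. Conjugation sends $h$ to $h^\epsilon$ with $\epsilon\in\zp^\times$, and this preserves the ideal $\xi_n(h)\La(A)$. So $f\La=\La f$, and $\La/f\La=\prod_\alpha\zp[\zeta_{p^n}]b^\alpha$. A uniformiser $\pi$ of $\zp[\zeta_{p^n}]$ is a regular normal element of this ring, and the $\pi$-adic filtration is separated. The quotient by $\pi$ is the domain $\fp[[G/A]]$, and the assertion follows.
\end{proof}

\begin{prop}\label{dichotomy}
Let $G$ be uniform and $P$ a non-zero prime ideal of $\La$. Then $P$ contains an element of $\mathcal P(G)$, or there is a minimal ideal $\fa$ of $\g$ with $\dim\fa\geq2$ such that $R_{G(\fa)}$ is finitely generated over $\zp$.
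\end{prop}

\begin{proof}
If $P_Z\neq0$, then $P$ contains an element of type (a). So assume $P_Z=0$, which implies $p\notin P$. By Theorem \ref{control} there is a closed normal subgroup $N\neq1$ with $R_N$ finite over $\zp$. Let $\fa$ be a minimal ideal of $\g$ contained in $\mathrm{Lie}(N)$, and put $A=G(\fa)$. Then $A\cap N$ is open in $A$, so $R_A$ is finite over $\zp$.

It remains to treat the case where $A=h^{\zp}$. Since $P_A\neq0$, the group $A$ is not central. So $h$ is conjugate to $h^\epsilon$ for some $\epsilon\in\zp^\times$ of infinite order. The finite set of eigenvalues of $h$ on $R_A[1/p]$ is then stable under $\lambda\mapsto\lambda^\epsilon$. Hence it consists of $p$-power roots of unity. Thus $P$ contains a product of the normal elements $\xi_n(h)$, and therefore one of them.
\end{proof}

\begin{thm}\label{cprimes}
Let $G$ be uniform. For a non-zero prime ideal $P$ of $\La$ the following are equivalent.
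\begin{enumerate}
\item $P$ is reflexive.
\item $\La/P$ is not pseudo-null.
\item $P=f\La$ for some $f\in\mathcal P(G)$.
\end{enumerate}
Moreover, each of the ideals in {\rm(3)} is prime of height one.
\end{thm}

\begin{proof}
Clearly (3) implies (1). If $\E^1(\La/P)=0$, then $P$ and $\La$ have the same dual, so the bidual of $P$ is $\La$. Hence (1) implies (2).

Assume (2). If $A=G(\fa)$ and $R_A$ is finite over $\zp$, then $\mathrm{Ext}^i_{\La(A)}(R_A,\La(A))=0$ for $i<\dim A$ by \cite[Corollary 2.6]{Ja}. If $\dim A\geq2$, flatness of $\La$ over $\La(A)$ shows that $\La\otimes_{\La(A)}R_A$ is pseudo-null, and then so is its quotient $\La/P$. By Proposition \ref{dichotomy}, $P$ must therefore contain some $f\in\mathcal P(G)$.

Suppose that $x\in P\setminus f\La$. Right multiplication by $x$ is injective on $\La/f\La$. Counting lengths in the quotient category, we see that its cokernel is pseudo-null. This cokernel surjects onto $\La/P$, a contradiction. So $P=f\La$.

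Finally, a non-zero prime $P'\subseteq f\La$ satisfies (2), so $P'=f'\La$ with $f'\in\mathcal P(G)$. The previous paragraph, applied to $f'$ and the prime $f\La$, gives $P'=f\La$.
\end{proof}

Now let $G$ be any compact $p$-adic Lie group without non-trivial finite normal subgroups. Then $\La(G)$ is prime \cite{AB}.

\begin{lem}\label{meets}
Every non-zero ideal of $\La(G)$ meets $\La(U)$ non-trivially.
\end{lem}

\begin{proof}
By Goldie's theorem the ideal contains a regular element $c$. Comparing ranks over $\La(U)$ shows that $\La(G)/\La(G)c$ is torsion over $\La(U)$. In particular the class of $1$ is a torsion element.
\end{proof}

Let $S=U(\mathrm{soc}\,\g)$, where $\mathrm{soc}\,\g$ is the sum of the minimal ideals of $\g$.

\begin{thm}\label{socle}
Every non-zero ideal of $\La(G)$ meets $\La(S)$ non-trivially. Hence a $\La(G)$-module is faithful if and only if it is faithful over $\La(S)$.
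\end{thm}

\begin{proof}
By Lemma \ref{meets} the ideal contains a product of non-zero prime ideals of $\La(U)$. Each of them meets $\La(S)$ non-trivially by Proposition \ref{dichotomy}, and $\La(S)$ is a domain.
\end{proof}

\begin{rem}
The socle is optimal. Let $G$ be uniform and let $B$ be a closed normal subgroup whose Lie algebra does not contain a minimal ideal $\fa$. Then $B\cap G(\fa)=1$, so $\La(G/G(\fa))$ is faithful over $\La(B)$ but not over $\La(G)$.
\end{rem}

\section{Completely faithful objects}

Let $G$ be a compact $p$-adic Lie group and $U$ a uniform open normal subgroup with centre $Z$. The maximal pseudo-null $\La(U)$-submodule of a $\La(G)$-module $M$ is $G$-stable. Factoring it out does not change $q(M)$, so the hypothesis on pseudo-null submodules below is harmless.

\begin{thm}\label{criterion}
Assume that $G$ has no non-trivial finite normal subgroup. Let $M$ be a finitely generated torsion $\La(G)$-module without non-zero pseudo-null submodules. The following are equivalent.
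\begin{enumerate}
\item $q(M)$ is completely faithful.
\item $M$ is torsion-free over $\La(Z)$, and $M^N=0$ for every closed normal subgroup $N\cong\zp$ of $U$.
\item Every $f\in\mathcal P(U)$ acts injectively on $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (2) fails. Then some $x\neq0$ in $M$ is killed by a non-zero normal element $f$ of $\La(U)$, namely $f\in\La(Z)$ or $f=h-1$ with $N=h^{\zp}$. The ideal $I=\bigcap_{g\in G}{}^g(\La(U)f)$ of $\La(U)$ is non-zero and $G$-stable, and it kills $x$. So the elements of $M$ killed by $I$ form a non-zero $\La(G)$-submodule. It is neither faithful nor pseudo-null, so (1) fails.

Since $\xi_n(h)$ divides $h^{p^n}-1$, (2) implies (3).

Suppose that (1) fails, so that $M$ has a subquotient which is neither faithful nor pseudo-null. By Lemma \ref{meets} this subquotient is killed by a product of non-zero prime ideals of $\La(U)$. Hence there are $\La(U)$-submodules $M''\subseteq M'\subseteq M$ such that $M'/M''$ is not pseudo-null and is killed by a non-zero prime $P$. Then $\La(U)/P$ is not pseudo-null, and $P=f\La(U)$ with $f\in\mathcal P(U)$ by Theorem \ref{cprimes}. If $f$ acted injectively, then $fM'$ would be a twist of $M'$ by an automorphism of $\La(U)$. So $q(fM')$ and $q(M')$ would have the same length over $\La(U)$. This is impossible, since $fM'\subseteq M''$. Thus (3) fails.
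\end{proof}

The next lemma is well known for $p$-valued groups \cite{CSS}. We recall the argument, which works for all $G$.

\begin{lem}\label{cyclic}
If $M$ is a finitely generated torsion $\La(G)$-module and $q(M)$ is completely faithful, then $q(M)\cong q(\La(G)/I)$ for a non-zero left ideal $I$.
\end{lem}

\begin{proof}
We argue by induction on the length, and may assume that $M\neq0$ has no non-zero pseudo-null submodule. Choose $M'\subseteq M$ with $q(M')$ simple. By induction there is $x\in M$ such that $M/(M'+\La(G)x)$ is pseudo-null. The annihilator $J$ of $x$ is a non-zero left ideal. As $M'$ is faithful, $Jx'\neq0$ for some $x'\in M'$. Then $\La(G)(x+x')$ contains the non-zero submodule $Jx'$ of $M'$, so $q(\La(G)(x+x'))=q(M)$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a compact $p$-adic Lie group and $H$ a closed normal subgroup with $G/H\cong\zp$. Then $q(M)$ is completely faithful for every $\La(G)$-module $M$ finitely generated over $\La(H)$ if and only if the centre of $G$ lies in $H$ and $G$ has no non-trivial finite normal subgroup. In this case all these objects are cyclic.
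\end{thm}

\begin{proof}
Choose $U$ so small that its Lie lattice satisfies $[L,L]\subseteq p^2L$, and put $H'=H\cap U$. A $\La(U)$-module which is finitely generated over $\La(H')$ is torsion. By \cite[Proposition 5.4]{V} it is pseudo-null if and only if it is torsion over $\La(H')$.

Assume the two conditions on $G$, and let $\mathfrak h=\mathrm{Lie}(H)$. The group $G$ acts trivially on $\g/\mathfrak h$, and through the finite group $G/U$ on the centre of $\g$. If the centre of $\g$ were not contained in $\mathfrak h$, averaging would give a $G$-invariant vector outside $\mathfrak h$. The exponential of a small multiple of it would be a central element of $G$ outside $H$. So the centre of $\g$ lies in $\mathfrak h$. A one-dimensional ideal $\fa\not\subseteq\mathfrak h$ satisfies $[\g,\fa]\subseteq\fa\cap\mathfrak h=0$, so it cannot exist either. As $G/H$ is torsion-free, we conclude that $\mathcal P(U)\subseteq\La(H')$.

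Let $M$ be finitely generated over $\La(H)$, without non-zero pseudo-null submodules. The kernel of $f\in\mathcal P(U)$ on $M$ is a $\La(U)$-submodule which is torsion over $\La(H')$. So it is pseudo-null, and hence zero. Now Theorem \ref{criterion} and Lemma \ref{cyclic} apply.

For the converse, let $F$ be a finite normal subgroup of $G$, let $\gamma\in U\setminus H$, and put $\Gamma=\gamma^{\zp}$. The group $H'$ has finitely many orbits on $G/F\Gamma$, and the orbit of the base point is free. So $M=\zp[[G/F\Gamma]]$ is finitely generated of positive rank over $\La(H')$, and is not pseudo-null. If $F\neq1$, then $M$ is killed by $F-1$. If the centre of $G$ is not contained in $H$, we can take $\gamma$ central, and then $M$ is killed by $\gamma-1$. In either case $M$ is not faithful.
\end{proof}

\section{Unique factorisation}

A noetherian domain is a UFD in the sense of Chatters \cite{Ch} if it has a prime ideal of height one, and every such prime is generated by a normal element and has a domain as quotient.

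\begin{thm}\label{ufd}
Let $G$ be uniform. Then $\La=\La(G)$ is a UFD in this sense if and only if every minimal ideal of $\g$ has dimension one. In that case the primes of height one are the ideals $f\La$ with $f\in\mathcal P(G)$.
\end{thm}

\begin{proof}
If all minimal ideals of $\g$ have dimension one, then every non-zero prime contains some $f\in\mathcal P(G)$ by Proposition \ref{dichotomy}. The assertions follow from Lemma \ref{normal} and Theorem \ref{cprimes}.

Conversely, let $\fa$ be a minimal ideal of dimension at least two, and put $A=G(\fa)$. The kernel of $\La\to\La(G/A)$ is a non-zero prime. Since $\La$ has finite Krull dimension, this kernel contains a prime of height one. If that prime were principal, it would be reflexive, and hence generated by some $f\in\mathcal P(G)$. But $A$ meets the centre and all one-dimensional normal subgroups trivially. So no element of $\mathcal P(G)$ maps to zero in $\La(G/A)$.
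\end{proof}

In particular the theorem applies to uniform non-abelian groups $\zp\rtimes\zp$. Their Iwasawa algebras are UFDs, with prime elements $p$ and $\xi_n(h)$, $n\geq0$, up to units.

\section{Kummer towers of elliptic curves}

For many groups even the hypothesis of finite generation over $\La(H)$ becomes unnecessary. Write $M(p)$ for the $p$-power torsion submodule of $M$.

\begin{cor}\label{noline}
Suppose that $G$ has no non-trivial finite normal subgroup and that $\g$ has no one-dimensional ideal. Then $q(M/M(p))$ is completely faithful and cyclic for every finitely generated torsion $\La(G)$-module $M$.
\end{cor}

\begin{proof}
Up to units, $\mathcal P(U)$ consists of $p$ alone. If a module has no $p$-torsion, then neither has its quotient by the maximal pseudo-null submodule, because $\La(G)x\cong\La(G)px$. Now apply Theorem \ref{criterion} and Lemma \ref{cyclic}.
\end{proof}

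Here is an elliptic analogue of the false Tate extension of \cite[\S8]{V}. Let $\mathcal E$ be an elliptic curve without complex multiplication over a number field $k$, and let $x\in\mathcal E(k)$ have infinite order. Let $k_\infty$ be obtained by adjoining to $k$ all $p$-power division points of $x$. By the theorems of Serre \cite{Se} and Bashmakov--Ribet \cite{Ri}, $G=\mathrm{Gal}(k_\infty/k)$ is open in $\zp^2\rtimes GL_2(\zp)$.

Open subgroups of this affine group have trivial centraliser, so $G$ has no non-trivial finite normal subgroup. The only minimal ideal of $\g$ is $\qp^2$. Hence Corollary \ref{noline} applies to every torsion Iwasawa module over $k_\infty$, for example to a dual Selmer group or to the unramified Iwasawa module whenever these are torsion. Up to pseudo-isomorphism, the bounded part of such a module is exactly its $p$-primary part. Moreover, by Theorem \ref{socle}, faithfulness can be tested over the commutative ring $\La(\mathrm{Gal}(k_\infty/k(\mathcal E_{p^\infty})))$.

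For Galois groups with infinite centre, Theorem \ref{criterion} reduces complete faithfulness to the absence of explicit kinds of torsion. Whether a given Selmer group has such torsion is an arithmetic question, which we do not address.

\end{document}
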